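\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sw}{\mathcal{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\begin{abstract}
Smooth translation-invariant valuations on convex bodies form a graded algebra which satisfies the mixed hard Lefschetz theorem and the mixed Hodge--Riemann relations. Alesker constructed an analogous algebra over every non-Archimedean local field and proved the hard Lefschetz theorem for the powers of the valuation attached to a single lattice. The mixed theorem and the Hodge--Riemann relations were left open.

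We prove both in all degrees and dimensions, for a cone of valuations which contains all ultrametric norms. On the boundary of this cone we determine the kernel of the mixed Lefschetz operator. As a corollary, we obtain the equality cases of the corresponding Alexandrov--Fenchel inequality.
\end{abstract}

\title{Hodge--Riemann Relations for Valuations in Non-Archimedean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Background}
A real function $\phi$ on the convex bodies in $\R^n$ is a \emph{valuation} if $\phi(A\cup B)+\phi(A\cap B)=\phi(A)+\phi(B)$ for all bodies $A,B$ with convex union. By Klain's theorem \cite{Klain}, an even, continuous, translation-invariant valuation of degree $k$ is determined by its values on $k$-dimensional parallelotopes. Alesker and Bernstein \cite{AB} showed that the smooth valuations of this kind correspond to the cosine transforms
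\begin{equation}\label{eq:real}
(v_1,\ldots,v_k)\mapsto\int|\det(\xi_i(v_j))|\,f(\xi_1,\ldots,\xi_k)\,d\xi .
\end{equation}
In these terms, Alesker's product of valuations \cite{AProd} is induced by the tensor product of the functions $f$.

The resulting algebra resembles the cohomology of a compact K\"ahler manifold. Kotrbat\'y \cite{Kot} conjectured a mixed hard Lefschetz theorem and mixed Hodge--Riemann relations for valuations. He proved the latter for even valuations and the Euclidean ball by finding the sign of the Hodge--Riemann form on each $\SO(n)$-type in the decomposition of Alesker, Bernig, and Schuster \cite{ABS}. Kotrbat\'y and Wannerer \cite{KW} added the odd case. Bernig, Kotrbat\'y, and Wannerer \cite{BKW} then proved the conjecture for smooth reference bodies of positive curvature. For degenerate bodies, the kernel of the Lefschetz operator is hard to describe. Already in degree one this is the equality problem for the Alexandrov--Fenchel inequality, which Shenfeld and van Handel solved for polytopes \cite{SvH}.

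Formula \eqref{eq:real} makes sense over any local field. Starting from this observation and from \cite[Section 2]{AB}, Alesker \cite{ANon} constructed an algebra of valuations over a non-Archimedean local field, with lattices in the role of ellipsoids. He proved Poincar\'e duality and showed that multiplication by the $(n-2k)$-th power of the norm of a lattice maps degree $k$ bijectively onto degree $n-k$. The mixed theorem, in which the $n-2k$ factors come from different lattices, was left open. So were the Hodge--Riemann relations, even for one lattice. We know of no subsequent proof of either.

The present paper proves both statements. Our method has parallels with Saienko's treatment of the harmonic decomposition in Euclidean space \cite{Sai}. He passes from valuations to curvature measures, which are sections of a homogeneous bundle over the sphere whose fibre at $y$ is built from the hyperplane $y^\perp$. Frobenius reciprocity then yields explicit covariant elements labelled by Young diagrams, and valuations are recovered by globalisation. Differential forms are not available to us, but both parts of this idea have analogues here.

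First, each Young diagram gives an explicit equivariant map from valuations to a representation induced from the stabiliser of a finite module. For one lattice, the Hodge--Riemann form is a weighted sum of the squares of these maps, and the sign of a weight depends only on the number of rows. Second, a valuation can be localised to a section of a bundle of algebras attached to hyperplanes. The fibres are again algebras of valuations, except that $|\det|$ is replaced by $|\det|^2$. We therefore treat all powers $|\det|^\alpha$, $\alpha>0$, at once, and globalisation becomes an induction on the dimension.

Several ingredients come from elsewhere. Incidence with finite submodules is the basic tool of Bader and Onn \cite{BO} for non-Archimedean Grassmannians. The alternation between the hard Lefschetz theorem and the Hodge--Riemann relations, with a deformation in between, is the scheme of McMullen \cite{McM} and Timorin \cite{Tim}. For degenerate data we follow de Cataldo and Migliorini \cite{dCM} in cutting by hyperplanes, and we use the descent lemma of \cite{CKS,Cat}. Over a finite field, the corresponding algebra is a graded M\"obius algebra, for which we refer to Huh and Wang \cite{HW}.

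The results are stated in Subsection \ref{sec:results}. Section \ref{sec:rep} collects facts on Grassmannians, finite modules, and Lefschetz algebras. Section \ref{sec:val} describes valuations by their generating densities, and Section \ref{sec:proofs} contains the proofs.

\subsection{Main Results}\label{sec:results}
Let $F$ be a non-Archimedean local field with ring of integers $\OO$, uniformiser $\varpi$, and residue field of order $q$, so that $|\varpi|=q^{-1}$. Put $W=F^n$, $V=W^*$, and $K=\GL_n(\OO)$. Let $S=\OO^n\setminus\varpi\OO^n$ be the unit sphere in $W$, and give $\OO^n$ Haar measure $1$. A \emph{$k$-frame} is a linearly independent $k$-tuple of vectors.

Fix $\alpha>0$, and let $\Sw_k$ be the space of locally constant, compactly supported real functions on $W^k$. For $f\in\Sw_k$, define a function on the $k$-frames in $V$ by
$$\phi_f(v_1,\ldots,v_k):=\int_{W^k}|\det(\xi_i(v_j))|^\alpha f(\xi)\,d\xi .$$
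These functions form a vector space $\Val_k$. The rule $\phi_f\cdot\phi_g:=\phi_{f\otimes g}$ makes $\Val:=\bigoplus_{k=0}^n\Val_k$ a commutative graded algebra; see Subsection \ref{sec:signs}. For $\alpha=1$, its complexification is Alesker's algebra of smooth valuations. Let $\deg:\Val_n\to\R$ be evaluation at the basis dual to the standard one, and put $\mu(v):=\max_i|v_i|^\alpha$.

Write $\ell(\lambda)$ for the number of rows of a Young diagram $\lambda$. The irreducible $K$-modules $\Gamma_\lambda$ are recalled in Theorem \ref{thm:hill}.

\begin{Thm}\label{thm:harmonic}
Let $0\le k\le n$.
\begin{enumerate}
\item[(i)] $\Val_k$ consists of all locally constant functions $\phi$ on $k$-frames with $\phi(va)=|\det a|^\alpha\phi(v)$ for $a\in\GL_k(F)$.
\item[(ii)] $\Val_k\otimes\C$ is the direct sum of the $\Gamma_\lambda$ with $\ell(\lambda)\le\min(k,n-k)$, each occurring once.
\item[(iii)] If $2k\le n$, the Hermitian form $\deg(\phi\bar\phi\,\mu^{n-2k})$ is definite of sign $(-1)^{\ell(\lambda)}$ on $\Gamma_\lambda$. This summand is annihilated by $\mu^{n-2k+1}$ if and only if $\ell(\lambda)=k$.
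\end{enumerate}
\end{Thm}

Part (i), which has no counterpart over $\R$, can also be deduced from Zelevinsky's irreducibility criterion \cite{Zel}. Given (i), part (ii) is due to Hill \cite{Hill} and Bader--Onn \cite{BO}. The new information is the sign in (iii).

Every $\nu\in\Val_1$ can be written as
\begin{equation}\label{eq:rho}
\nu(v)=\int_S|\xi(v)|^\alpha\rho(\xi)\,d\xi
\end{equation}
with a unique locally constant, $\OO^\times$-invariant function $\rho$. We call $\nu$ \emph{positive} if $\rho>0$ and \emph{non-negative} if $\rho\ge0$. In the latter case, its \emph{support} is the open cone $\Sigma(\nu):=F^\times\cdot\{\rho>0\}\subset W\setminus\{0\}$. These notions do not depend on the lattice $\OO^n$.

\begin{Thm}\label{thm:main}
Let $0\le 2k\le n$ and $r:=n-2k$, and let $\nu_0,\ldots,\nu_r\in\Val_1$ be positive.
\begin{enumerate}
\item[(HL)] Multiplication by $\nu_1\cdots\nu_r$ is a bijection $\Val_k\to\Val_{n-k}$.
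\item[(HR)] If $\phi\in\Val_k$ is non-zero and $\phi\,\nu_0\nu_1\cdots\nu_r=0$, then
$$(-1)^k\deg(\phi^2\,\nu_1\cdots\nu_r)>0 .$$
\end{enumerate}
\end{Thm}

The complex versions follow by separating real and imaginary parts. The next statement, for $\alpha=1$, settles the problem described in the previous subsection.

\begin{Cor}\label{cor:norms}
Theorem \ref{thm:main} holds for $\nu_i=\|\cdot\|_i^\alpha$, where the $\|\cdot\|_i$ are arbitrary ultrametric norms on $V$. In particular, it holds for the norms of arbitrary lattices.
\end{Cor}

We now allow the $\nu_i$ to degenerate. Call a subspace $U\subset V$ \emph{active} for non-negative $\nu_1,\ldots,\nu_r$ if its annihilator $U^\perp\subset W$ meets each $\Sigma(\nu_i)$.

\begin{Thm}\label{thm:kernel}
Let $2\le 2k\le n$ and $r:=n-2k$, and let $\nu_1,\ldots,\nu_r\in\Val_1$ be non-negative. Then $\phi\in\Val_k$ satisfies $\phi\,\nu_1\cdots\nu_r=0$ if and only if $\phi$ vanishes on every active $k$-dimensional subspace.

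In particular, \textup{(HL)} holds if and only if each $\Sigma(\nu_i)$ meets every $(n-k)$-dimensional subspace of $W$.
\end{Thm}

\begin{Cor}\label{cor:AF}
Let $n\ge2$, let $\psi,\nu_1,\ldots,\nu_{n-2}\in\Val_1$ be non-negative and non-zero, and put $C:=\nu_1\cdots\nu_{n-2}$. For all $\phi\in\Val_1$,
$$\deg(\phi\psi C)^2\ge\deg(\phi^2C)\deg(\psi^2C).$$
Equality holds if and only if there is $t\in\R$ such that $\phi=t\psi$ on all lines active for $\nu_1,\ldots,\nu_{n-2}$.
\end{Cor}

The inequality itself also follows, by discretisation, from the work of Br\"and\'en and Huh on valuated matroids \cite{BH}. Our contribution to Corollary \ref{cor:AF} is the equality case.

\section{Representation Theory}\label{sec:rep}

Let $X_k$ be the Grassmannian of $k$-dimensional subspaces of $W$, with its $K$-invariant probability measure. For $E\in X_k$, let $\xi_E$ be any basis of $E_\OO:=E\cap\OO^n$. Using the maximum norm on the exterior powers of $W$, put
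$$[A,B]:=\|\xi_A\wedge\xi_B\|\in[0,1].$$
The letter $c$ stands for positive constants which depend only on $q$, $\alpha$, $n$, and the degrees involved.

Let $K_d\subset K$, $d\ge1$, be the kernel of reduction modulo $\varpi^d$. A function on $X_k$ is locally constant if and only if it is $K_d$-invariant for some $d$. The group $K_d$ has finitely many orbits on $X_k$, and equally many on $X_{n-k}$. Indeed, taking orthogonal complements for the standard bilinear form intertwines $g$ with its inverse transpose.

\begin{Lemma}[Polar coordinates]\label{lem:polar}
For integrable $\Psi$ on $W^k$, $k\le n$,
$$\int_{W^k}\Psi(\xi)\,d\xi=c\int_{X_k}\int_{F^{k\times k}}\Psi(\xi_Ea)\,|\det a|^{n-k}\,da\,dE .$$
\end{Lemma}
\begin{proof}
Almost every $k$-tuple is a frame, and $K\times\GL_k(F)$ acts transitively on frames. Both sides define Radon measures on the set of frames. They are $K$-invariant and transform under $\GL_k(F)$ by the same character, so they are proportional.
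\end{proof}

Let $T:=W/\OO^n$ and $T_d:=\varpi^{-d}\OO^n/\OO^n$. Write $\bar E\simeq(F/\OO)^k$ for the image of $E\in X_k$ in $T$. A finite submodule $N\subset T$ is isomorphic to $\bigoplus_i\OO/\varpi^{\lambda_i}$ for a unique Young diagram $\lambda$, its \emph{type}. We put $\rk N:=\ell(\lambda)=\dim N/\varpi N$. Note that $N\subset\bar E$ implies $\rk N\le\dim E$.

For a locally constant function $m$ on $X_k$, define
\begin{equation}\label{eq:hat}
\hat m(N):=\int_{\{E\,:\,N\subset\bar E\}}m(E)\,dE .
\end{equation}
The submodules of type $\lambda$ form one $K$-orbit. On this orbit, $m\mapsto\hat m$ is the equivariant map which corresponds, under Frobenius reciprocity, to the functional \eqref{eq:hat} invariant under the stabiliser of $N$.

\begin{Lemma}\label{lem:index}
For all subspaces $A,B\subset W$, one has $[A,B]=\lim_{d\to\infty}|\bar A\cap\bar B\cap T_d|^{-1}$.
\end{Lemma}
\begin{proof}
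If $A\cap B\ne0$, then $\bar A\cap\bar B$ is infinite and both sides vanish. Otherwise, $[A,B]^{-1}$ is the index of $A_\OO+B_\OO$ in $(A+B)_\OO$. The map $a+b\mapsto\bar a=-\bar b$ sends $(A+B)_\OO$ onto $\bar A\cap\bar B$, and its kernel is $A_\OO+B_\OO$.
\end{proof}

\begin{Lemma}\label{lem:moebius}
For a finite $\OO$-module $N$, put
$$\gamma(N):=|N|^{-\alpha}\prod_{i=0}^{\rk N-1}(1-q^{\alpha+i}).$$
Then $(-1)^{\rk N}\gamma(N)>0$, and $|M|^{-\alpha}=\sum_{N\subset M}\gamma(N)$ for every finite $\OO$-module $M$.
\end{Lemma}
\begin{proof}
The sign is clear from $\alpha>0$. The M\"obius function of the lattice of submodules vanishes at $N'\subset N$ unless $N/N'\simeq(\OO/\varpi)^s$ for some $s$, in which case it equals $(-1)^sq^{s(s-1)/2}$ \cite[Sections 3.9--3.10]{Stanley}. The number of such $N'$ is the Gaussian coefficient $\binom{\rk N}{s}_q$. Hence the M\"obius inverse of $M\mapsto|M|^{-\alpha}$ is
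$$N\mapsto|N|^{-\alpha}\sum_s\binom{\rk N}{s}_q(-1)^sq^{s(s-1)/2}q^{s\alpha},$$
which equals $\gamma(N)$ by the $q$-binomial theorem.
\end{proof}

The following result is needed only to name the summands in Theorem \ref{thm:harmonic}.

\begin{Thm}[\cite{Hill,BO}]\label{thm:hill}
There are pairwise non-isomorphic irreducible complex $K$-modules $\Gamma_\lambda$, $\ell(\lambda)\le n/2$, such that for every $k\le n/2$ the space of locally constant complex functions on $X_k$ is isomorphic to $\bigoplus_{\ell(\lambda)\le k}\Gamma_\lambda$.
\end{Thm}

Finally, let $R=\bigoplus_{k=0}^sR_k$ be a finite-dimensional commutative graded real algebra with a functional $\deg:R_s\to\R$, and let $\mathcal C\subset R_1$ be a non-empty open convex cone. We call $R$ a \emph{Lefschetz algebra of degree $s$} for $\mathcal C$ if all pairings $R_k\times R_{s-k}\to\R$ are perfect and the following hold for all $y\in\mathcal C$ and $2k\le s$:
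\begin{itemize}
\item multiplication by $y^{s-2k}$ is a bijection $R_k\to R_{s-k}$;
\item the form $(-1)^k\deg(a^2y^{s-2k})$ is positive definite on the kernel of $y^{s-2k+1}$ in $R_k$.
\end{itemize}

\begin{Thm}[Descent lemma \cite{CKS,Cat}]\label{thm:descent}
Let $R$ be a Lefschetz algebra of degree $s$ for $\mathcal C$, and let $x\ne0$ lie in the closure of $\mathcal C$. Then $R/\ann(x)$, with the functional $a\mapsto\deg(ax)$, is a Lefschetz algebra of degree $s-1$ for the image of $\mathcal C$.
\end{Thm}

This theorem enters only in Subsection \ref{sec:kernel}.

\section{Valuation Theory and Generating Densities}\label{sec:val}

Put $\beta:=\alpha+n$. Let $\BB_k=\BB_k(W,\beta)$ be the space of locally constant real functions $m$ on the $k$-frames in $W$ with $m(\xi a)=|\det a|^{-\beta}m(\xi)$ for $a\in\GL_k(F)$. Thus $\BB_k=0$ for $k>n$. Writing $m(E):=m(\xi_E)$ identifies $\BB_k$ with the locally constant functions on $X_k$. The \emph{generating density} of $f\in\Sw_k$ is
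$$M_f(\xi):=\int_{F^{k\times k}}f(\xi a)\,|\det a|^{\beta-k}\,da .$$
Since $f$ is invariant under some $K_d$, we have $M_f\in\BB_k$. Every $m\in\BB_k$ arises in this way: take for $f$ a multiple of the restriction of $m$ to the compact open set of all frames $\xi_E$.

\begin{Lemma}\label{lem:algebra}
The rule $M_f\cdot M_g:=M_{f\otimes g}$ makes $\BB:=\bigoplus_k\BB_k$ a commutative graded algebra on which $K$ acts by automorphisms. For every subspace $H\subset W$, restriction of frames is an algebra homomorphism
$$\BB(W,\beta)\to\BB(H,\beta),\qquad m\mapsto m|_H .$$
\end{Lemma}
\begin{proof}
Let $f\in\Sw_k$ and $g\in\Sw_l$, and let $\xi$ be a $(k+l)$-frame. In the integral defining $M_{f\otimes g}(\xi)$, apply Lemma \ref{lem:polar} in $F^{k+l}$ to the first $k$ and to the last $l$ columns. This gives
\begin{equation}\label{eq:product}
M_{f\otimes g}(\xi)=c\iint[A,B]^{\beta-k-l}M_f(\xi\eta_A)\,M_g(\xi\eta_B)\,dA\,dB .
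\end{equation}
Here $A$ and $B$ run through the subspaces of $F^{k+l}$ of dimensions $k$ and $l$, and $\eta_A,\eta_B$ are bases of $A_\OO,B_\OO$. So the product is well defined. It is associative because the tensor product is, and commutative because $M_f$ is unchanged when the arguments of $f$ are permuted. Equivariance is clear, and $M_f|_H=M_{f|_{H^k}}$ gives the last claim.
\end{proof}

Restriction keeps $\beta$ fixed. On a hyperplane it therefore replaces the exponent $\alpha=\beta-n$ by $\alpha+1$.

For $m=M_f\in\BB_n$, put $\deg m:=m(\xi_W)=\int f(\xi)|\det\xi|^\alpha d\xi$. Define $\deg_H$ on $\BB_{\dim H}(H,\beta)$ in the same way, using the lattice $H_\OO$. Let $L\in\BB_1$ be the generating density of the indicator function of $\OO^n$. It is a positive constant on $X_1$.

\begin{Prop}\label{prop:formulas}
Let $m\in\BB_k$.
\begin{enumerate}
\item[(a)] For $E\in X_{k+1}$, the value $(Lm)(E)$ is $c$ times the mean of $m$ over the hyperplanes of $E$.
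\item[(b)] For $m'\in\BB_j$ with $j+k\le n$,
$$\deg(mm'L^{n-j-k})=c\int_{X_k}\int_{X_j}[A,B]^\alpha m(A)\,m'(B)\,dB\,dA .$$
\item[(c)] If $m=M_f$, and $v$ is a basis of the intersection of a $k$-dimensional subspace $U\subset V$ with the dual lattice of $\OO^n$, then
$$\phi_f(v)=c\int_{X_k}[A,U^\perp]^\alpha m(A)\,dA .$$
\end{enumerate}
\end{Prop}
\begin{proof}
(a) Use \eqref{eq:product} with $l=1$. The integral of $[A,B]^{\beta-k-1}$ over all lines $B$ does not depend on $A$.

(b) Let $\zeta$ be a $(j+k)$-tuple in $W$ and $s:=n-j-k$. Then
$$\int_{(\OO^n)^s}|\det(\zeta,\theta)|^\alpha d\theta=c\,\|\zeta_1\wedge\dots\wedge\zeta_{j+k}\|^\alpha ,$$
as one sees by moving the span of $\zeta$ to a coordinate subspace by an element of $K$. For $m=M_f$ and $m'=M_g$, the left side of (b) is therefore $c\iint f(\xi)g(\eta)\|\xi\wedge\eta\|^\alpha d\xi\,d\eta$. Apply Lemma \ref{lem:polar} to $\xi$ and to $\eta$.

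(c) Extending $v$ to a basis of the dual lattice shows that $|\det\xi_A(v)|=[A,U^\perp]$. Apply Lemma \ref{lem:polar} once more.
\end{proof}

By (c), the \emph{cosine transform} $M_f\mapsto\phi_f$ is a well-defined $K$-equivariant surjection $\BB_k\to\Val_k$. Write $\phi(U)$ for the value of $\phi$ at a basis $v$ as in (c). If $\phi$ is the cosine transform of $m\in\BB_k$, then (b) and (c) give
\begin{equation}\label{eq:pairing}
\deg(mm')=c\int_{X_{n-k}}\phi(E^\perp)\,m'(E)\,dE\qquad(m'\in\BB_{n-k}).
\end{equation}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Decomposition and Signs}\label{sec:signs}
Let $m\in\BB_k$ and $m'\in\BB_j$ with $j+k\le n$. By Lemmas \ref{lem:index} and \ref{lem:moebius}, the kernel $[A,B]^\alpha$ is the limit of the finite sums $\sum_{N\subset\bar A\cap\bar B\cap T_d}\gamma(N)$, and these sums lie in $[0,1]$. Proposition \ref{prop:formulas}(b) and dominated convergence give
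\begin{equation}\label{eq:expansion}
\deg(mm'L^{n-j-k})=c\lim_{d\to\infty}\sum_{N\subset T_d}\gamma(N)\,\hat m(N)\,\hat m'(N).
\end{equation}

Let $P_k\subset\BB_k$ be the orthogonal complement of $L\BB_{k-1}$ for the $L^2$-product on $X_k$, with $P_0:=\BB_0$.

\begin{Lemma}\label{lem:vanish}
If $m\in P_k$, then $\hat m(N)=0$ unless $\rk N=k$.
\end{Lemma}
\begin{proof}
The case $\rk N>k$ is trivial, so let $\rk N<k$. Let $e_j\in\BB_j$ be the indicator function of $\{E\in X_j:N\subset\bar E\}$, which is locally constant. By Proposition \ref{prop:formulas}(a), $(Le_{k-1})(E)$ is $c$ times the probability that $N\subset\bar A$ for a random hyperplane $A$ of $E$.

This probability is $0$ if $N\not\subset\bar E$. Otherwise, the elementary divisor theorem provides a basis $\xi_1,\ldots,\xi_k$ of $E_\OO$ such that $N$ is generated by the classes of the $\varpi^{-\lambda_i}\xi_i$, where $\lambda$ is the type of $N$. So the probability depends only on $\lambda$. It is positive, because the condition on $A$ is open and holds for the span of $\xi_1,\ldots,\xi_{k-1}$.

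Hence $e_k\in L\BB_{k-1}$, and $\hat m(N)=\int m\,e_k=0$.
\end{proof}

\begin{Prop}\label{prop:squares}
Let $2k\le n$ and $m\in P_k$. Then $\deg(mm'L^{n-2k+1})=0$ for all $m'\in\BB_{k-1}$, and
$$(-1)^k\deg(m^2L^{n-2k})=c\sum_{\rk N=k}|\gamma(N)|\,\hat m(N)^2 .$$
This sum is positive unless $m=0$.
\end{Prop}
\begin{proof}
If $m'\in\BB_{k-1}$, then $\hat m'(N)=0$ for $\rk N=k$. Both identities now follow from \eqref{eq:expansion}, Lemma \ref{lem:vanish}, and the sign of $\gamma$.

Suppose that $m(E)\ne0$, and let $N:=\bar E\cap T_d$, which has rank $k$. For $E'\in X_k$, the condition $N\subset\bar E'$ says that $E'_\OO\equiv E_\OO$ modulo $\varpi^d$. For large $d$, the function $m$ is constant on this neighbourhood of $E$, so $\hat m(N)\ne0$.
\end{proof}

Fix $d$ and let $R:=\BB^{K_d}$ be the subalgebra of $K_d$-invariants. It is finite-dimensional, contains $L$, and satisfies $\dim R_k=\dim R_{n-k}$.

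\begin{Prop}\label{prop:base}
Let $2k\le n$ and $Q_k(a,b):=\deg(abL^{n-2k})$.
\begin{enumerate}
\item[(a)] $R_k=\bigoplus_{j=0}^kL^{k-j}(P_j\cap R)$, and the sum is $Q_k$-orthogonal. The map $L^{k-j}$ is injective on $P_j\cap R$, and $Q_k$ is definite of sign $(-1)^j$ on its image.
\item[(b)] The map $L^{n-2k}:R_k\to R_{n-k}$ is bijective, and the pairing $R_k\times R_{n-k}\to\R$ is perfect.
\item[(c)] The kernel of $L^{n-2k+1}$ in $R_k$ is $P_k\cap R$.
\end{enumerate}
\end{Prop}
\begin{proof}
An element of $R_k$ which is $L^2$-orthogonal to $LR_{k-1}$ lies in $P_k$, by averaging over $K_d$. Hence $R_k=LR_{k-1}\oplus(P_k\cap R)$. By Proposition \ref{prop:squares}, this sum is $Q_k$-orthogonal, and $Q_k$ is definite of sign $(-1)^k$ on the second summand. Since $Q_k(La,Lb)=Q_{k-1}(a,b)$, part (a) follows by induction on $k$.

In particular, $Q_k$ is non-degenerate. Together with $\dim R_k=\dim R_{n-k}$, this gives (b). By (b) in degree $k-1$, the kernel in (c) is the $Q_k$-orthogonal complement of $LR_{k-1}$, which is $P_k\cap R$.
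\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
Every element of $\BB$ is $K_d$-invariant for some $d$. So Proposition \ref{prop:base}(b) and \eqref{eq:pairing} show that the cosine transform is injective in all degrees. It maps $\BB_k^{K_d}$ into the space of $K_d$-invariant functions described in (i). Both spaces have dimension equal to the number of $K_d$-orbits on $X_k$, which proves (i).

Thus $\BB_k\simeq\Val_k$ as $K$-modules. This also shows that the product on $\Val$ is well defined and that $\BB\to\Val$ is an isomorphism of algebras. It respects $\deg$ and sends $L$ to a positive multiple of $\mu$.

Theorem \ref{thm:hill} gives (ii) for $2k\le n$, and Proposition \ref{prop:base}(b) gives it for the other $k$. For $2j\le n$, the module $P_j$ is a complement to a copy of $\BB_{j-1}$ in $\BB_j$. Hence $P_j\otimes\C$ is the sum of the $\Gamma_\lambda$ with $\ell(\lambda)=j$, and (iii) follows from Proposition \ref{prop:base}(a) and (c).
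\end{proof}

From now on we identify $\BB$ with $\Val$. The generating density of \eqref{eq:rho} equals $(1-q^{-1})\rho$ on $S$. Hence $\nu$ is positive, or non-negative, exactly when its generating density is, and $\Sigma(\nu)$ is the set on which this density is positive. No lattice enters this description.

\subsection{Globalisation}
For $m\in\BB(W,\beta)$, the family $(m|_H)_{H\in X_{n-1}}$ is a section of a homogeneous bundle of algebras. It plays the part of a curvature measure, and the next lemma globalises it.

\begin{Lemma}\label{lem:glob}
For every positive $\nu\in\BB_1$ there is a positive locally constant function $w$ on $X_{n-1}$ such that
$$\deg(\nu m)=\int_{X_{n-1}}w(H)\,\deg_H(m|_H)\,dH\qquad(m\in\BB_{n-1}).$$
\end{Lemma}
\begin{proof}
We have $\deg_H(m|_H)=m(H)$. By Proposition \ref{prop:formulas}(b), we may take $w(H)=c\int_{X_1}[A,H]^\alpha\nu(A)\,dA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
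We use induction on $n$, for all $\alpha>0$ simultaneously. For $n=1$, both claims follow from $\deg\nu_1>0$. Let $n\ge2$.

\emph{Step 1: \textup{(HL)}.} We may assume $r\ge1$. Let $m\in\BB_k$ satisfy $m\nu_1\cdots\nu_r=0$, and let $H\subset W$ be a hyperplane. The restrictions $\nu_i|_H$ are positive, and Lemma \ref{lem:algebra} gives
$$m|_H\cdot\nu_1|_H\cdots\nu_r|_H=0 .$$
Since $\dim H=2k+(r-1)$, this is the hypothesis of (HR) in $\BB(H,\beta)$, with exponent $\alpha+1$ and with $\nu_1|_H$ in the role of $\nu_0$. By induction,
$$(-1)^k\deg_H\big((m^2\nu_2\cdots\nu_r)|_H\big)\ge0,$$
with equality only if $m|_H=0$. The left side is locally constant in $H$. By Lemma \ref{lem:glob}, its integral against a positive weight is $(-1)^k\deg(m^2\nu_1\cdots\nu_r)=0$. Hence $m|_H=0$ for every $H$. Every $k$-frame lies in a hyperplane, so $m=0$.

For all large $d$, the $\nu_i$ lie in $R=\BB^{K_d}$. Multiplication by $\nu_1\cdots\nu_r$ is then an injection $R_k\to R_{n-k}$ between spaces of equal dimension, hence a bijection. This proves (HL) in dimension $n$.

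\emph{Step 2: \textup{(HR)}.} Choose $d$ such that $\phi$ and all $\nu_i$ lie in $R=\BB^{K_d}$. For $t\in[0,1]$, the elements $\nu_i(t):=(1-t)L+t\nu_i$ are positive. Put $C(t):=\nu_1(t)\cdots\nu_r(t)$ and consider the forms
$$Q^t(a,b):=\deg(ab\,C(t))\ \text{ on }R_k,\qquad\tilde Q^t(a,b):=\deg(ab\,\nu_0(t)^2C(t))\ \text{ on }R_{k-1},$$
where $R_{-1}=0$. Both are non-degenerate, by Step 1 in degrees $k$ and $k-1$ and Proposition \ref{prop:base}(b). So their signatures do not depend on $t$.

Multiplication by $\nu_0(t)$ embeds $(R_{k-1},\tilde Q^t)$ isometrically in $(R_k,Q^t)$. By Proposition \ref{prop:base}(b), the orthogonal complement $P(t)$ of the image is the kernel of $\nu_0(t)C(t)$ in $R_k$. Hence the dimension of $P(t)$ and the signature of $Q^t$ on it do not depend on $t$. At $t=0$, this form is definite of sign $(-1)^k$ by Proposition \ref{prop:base}. The same then holds at $t=1$, which is (HR).
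\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norms}]
Let $\Lambda\subset V$ be a lattice, with norm $\|v\|_\Lambda=\min\{|t|:v\in t\Lambda\}$ and dual lattice $\Lambda^*\subset W$. Then $\int_{\Lambda^*}|\xi(v)|^\alpha d\xi$ is a positive multiple of $\|v\|_\Lambda^\alpha$. The generating density of the indicator function of $\Lambda^*$ is everywhere positive, so $\|\cdot\|_\Lambda^\alpha$ is positive.

For an ultrametric norm $\|\cdot\|$, the balls $\Lambda_s:=\{v:\|v\|\le s\}$ are lattices, and $\|v\|>q^js$ if and only if $\|v\|_{\Lambda_s}>q^j$. Splitting $\|v\|^\alpha=\alpha\int_0^{\|v\|}s^{\alpha-1}ds$ over the intervals $[q^j,q^{j+1})$ and summing the geometric series gives
$$\|v\|^\alpha=\frac{\alpha}{q^\alpha-1}\int_1^q\|v\|_{\Lambda_s}^\alpha\,s^{\alpha-1}ds .$$
Only finitely many lattices lie between $\Lambda_1$ and $\Lambda_q$. So $\|\cdot\|^\alpha$ is a positive combination of finitely many positive elements.
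\end{proof}

\subsection{Kernels}\label{sec:kernel}
By Proposition \ref{prop:base}(b) and Theorem \ref{thm:main}, $R=\Val^{K_d}$ is a Lefschetz algebra of degree $n$ for the cone of its positive elements. The non-negative elements of $R_1$ lie in the closure of this cone. Applying Theorem \ref{thm:descent} once for each factor gives the following.

\begin{Lemma}\label{lem:nef}
Let $C\ne0$ be a product of $s$ non-negative elements of $R_1$. Then $R/\ann(C)$, with the functional $a\mapsto\deg(aC)$, is a Lefschetz algebra of degree $n-s$ for the images of the positive elements.
\end{Lemma}

We now localise a second time, using hyperplanes of $V$. For $\xi\in S$, let $V_\xi:=\ker\xi$, whose dual is $W/F\xi$, and let $\phi'$ be the restriction of $\phi\in\Val$ to frames in $V_\xi$. If $f'$ is obtained from $f$ by integrating along $F\xi$ in each argument, then $(\phi_f)'=\phi_{f'}$. So $\phi\mapsto\phi'$ is a homomorphism to the algebra of valuations on $V_\xi$ with the same exponent $\alpha$. We denote the degree map of the latter algebra by $\deg_\xi$, using the lattice $\OO^n/\OO\xi$.

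\begin{Lemma}\label{lem:slice}
Let $n\ge2$, and let $\nu\in\Val_1$ be non-negative, with $\rho$ as in \eqref{eq:rho}.
\begin{enumerate}
\item[(a)] For $\psi\in\Val_{n-1}$, one has $\deg(\nu\psi)=\int_S\rho(\xi)\deg_\xi(\psi')\,d\xi$, and the integrand is locally constant.
\item[(b)] The restriction $\nu'$ is non-negative. For a subspace $E\ni\xi$ of dimension at least $2$, the quotient $E/F\xi$ meets $\Sigma(\nu')$ if and only if $E$ meets $\Sigma(\nu)$.
\item[(c)] If $\xi\in\Sigma(\nu)$, then $\nu'$ is positive.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) For $\psi=\phi_g$, the left side is $\int_S\rho(\xi)\int g(\eta)|\det(\xi,\eta)|^\alpha d\eta\,d\xi$. Completing $\xi$ to a basis of $\OO^n$ shows that the inner integral is $\psi(V_\xi)=\deg_\xi(\psi')$.

(b) We have $\nu=\phi_f$, where $f\ge0$ is $\rho$ extended by zero, so $f'\ge0$. As $f$ is locally constant, the generating density of $f'$ is positive at the class of $\eta\notin F\xi$ exactly when $f$ is positive somewhere on $(F\xi+F\eta)\setminus F\xi$. Thus $E/F\xi$ meets $\Sigma(\nu')$ if and only if $E\setminus F\xi$ meets $\Sigma(\nu)$. The claim follows because $\Sigma(\nu)$ is open and $E\setminus F\xi$ is dense in $E$.

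(c) Apply (b) to all two-dimensional subspaces through $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Suppose that $E\in X_{n-k}$ misses some $\Sigma(\nu_i)$. Then the generating density of $\nu_i$ restricts to zero on $E$, so Lemma \ref{lem:algebra} gives
\begin{equation}\label{eq:inactive}
(m\,\nu_1\cdots\nu_r)(E)=0\qquad\text{for all }m\in\BB_k,
\end{equation}
where the left side is the value of the generating density.

If $\phi$ vanishes on all active $k$-dimensional subspaces, then \eqref{eq:pairing} and \eqref{eq:inactive} show that $\deg(\phi\,m\,\nu_1\cdots\nu_r)=0$ for all $m\in\BB_k$. By Proposition \ref{prop:base}(b), $\phi\,\nu_1\cdots\nu_r=0$.

We prove the converse by induction on $r$, with $k$ fixed. The case $r=0$ is trivial. Let $r\ge1$, put $C:=\nu_2\cdots\nu_r$, and suppose that $\phi\,\nu_1C=0$. Take $\xi\in S\cap\Sigma(\nu_1)$. On $V_\xi$ we have $\phi'\nu_1'C'=0$, where $\nu_1'$ is positive and $\nu_2',\ldots,\nu_r'$ are non-negative by Lemma \ref{lem:slice}. We claim that
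\begin{equation}\label{eq:semi}
(-1)^k\deg_\xi(\phi'^2C')\ge0,\quad\text{with equality only if }\phi'C'=0 .
\end{equation}
This is trivial if $C'=0$. Otherwise, apply Lemma \ref{lem:nef} on $V_\xi$, with $d$ so large that $\phi'$ and all $\nu_i'$ are invariant. The quotient by $\ann(C')$ has degree $(n-1)-(r-1)=2k$. The class of $\phi'$ lies in its middle degree and is annihilated by $\nu_1'$, which gives \eqref{eq:semi}.

By Lemma \ref{lem:slice}(a), the integral of the left side of \eqref{eq:semi} against the density $\rho$ of $\nu_1$ is $(-1)^k\deg(\phi^2\nu_1C)=0$. Hence $\phi'C'=0$ for every $\xi\in S\cap\Sigma(\nu_1)$.

Now let $U$ be active of dimension $k$, and choose $\xi\in U^\perp\cap S\cap\Sigma(\nu_1)$. Then $U\subset V_\xi$, and the annihilator of $U$ in $W/F\xi$ is $U^\perp/F\xi$. As $\dim U^\perp=k+r\ge2$, Lemma \ref{lem:slice}(b) shows that $U$ is active for $\nu_2',\ldots,\nu_r'$. By induction, $\phi$ vanishes on $U$.

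If every $k$-dimensional subspace is active, the Lefschetz operator is therefore injective. It is then bijective, by the dimension count in Step 1 above. If some such subspace is not active, the operator is not surjective, by \eqref{eq:inactive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AF}]
The number $\deg(\psi^2C)$ is the integral of $|\det|^\alpha$ against a product of non-zero, non-negative, locally constant functions. So it is positive, and $C\ne0$.

Choose $d$ such that all data lie in $R=\Val^{K_d}$. By Lemma \ref{lem:nef}, the form $\deg(abC)$ on the degree-one part of $R/\ann(C)$ is non-degenerate with exactly one positive eigenvalue. It is therefore negative definite on the orthogonal complement of $\psi$. Taking $t:=\deg(\phi\psi C)/\deg(\psi^2C)$, we obtain $\deg((\phi-t\psi)^2C)\le0$, which is the inequality.

Equality holds exactly when $(\phi-t\psi)C=0$, and no other value of $t$ can satisfy this equation. Theorem \ref{thm:kernel} with $k=1$ completes the proof.
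\end{proof}

\begin{Remark}
Local constancy of the generating densities is used twice. It reduces each statement to a finite-dimensional algebra, and it makes the supports open in Lemma \ref{lem:slice}. We make no claim about reference valuations generated by general measures, such as finitely supported ones.
\end{Remark}

\end{document}
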